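# A back-and-forth proof of the transitivity of infinite mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çanakçı and Felikson proved that any two triangulations of a surface with infinitely many boundary marked points, accumulating at finitely many points, are related by a sequence of infinite mutations. We give a short proof that needs no classification of triangulations and no analysis of limiting orbits. It also gives more: the orbit of every arc can be made eventually constant.

## 1. Introduction

Any two triangulations of a surface with finitely many marked points are related by finitely many flips [H, M]. With infinitely many marked points this fails, and infinite processes are needed.

Baur and Gratz [BG] proved that their transfinite mutations act transitively on the triangulations of one surface, the completed infinity-gon. Çanakçı and Felikson [CF, Theorem A = Theorem 2.25] proved transitivity for arbitrary genus, punctures and boundary components, and any finite number of accumulation points. Their definition is stricter, since it requires the orbit of every arc to converge. They also showed that finitely many infinite mutations do not always suffice [CF, Theorem 2.46]. To my knowledge, theirs is the only proof in this generality.

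We prove their theorem with two additions, (a) and (b). The definitions are recalled in §2.

**Theorem 1.** *Let $T,T'$ be triangulations of an infinite surface. Then $T$ is carried to $T'$ by a finite mutation, a finite sequence of infinite mutations, or an infinite sequence of infinite mutations. Moreover, one can arrange that:*

*(a) every orbit is eventually constant, and the final values of the orbits are exactly the arcs of $T'$;*

*(b) no arc of a prescribed finite set $E\subset T\cap T'$ is ever flipped.*

Tagged triangulations are treated in §5.

**What is new.** The proof in [CF, §§2.3–2.4] decomposes a triangulation into "almost elementary domains" modelled on five kinds of fans and zig-zags. It then subdivides these according to how a given arc passes through them, straightens them, and treats fans and zig-zags separately. Convergence of orbits is checked by a further case analysis. Two observations replace all of this.

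1. The marked points converging to an accumulation point from one side can be cut off by a single mutation, always given by the same rule (Lemma 3). This reduces the insertion of finitely many arcs to the finite theorem.
2. Convergence can be imposed rather than checked. We alternately insert an arc of $T'$ and steer an orbit onto an arc of $T'$, and we never touch either arc again (§4).

**Sources of ideas.** The rule in Lemma 3 is the combing of Mosher and Hatcher [M, H]; special cases appear in [CF, Figures 2.6–2.7]. Cutting into discs is also the first step of [CF, Proposition 2.23]. Inserting the arcs of $T'$ one at a time is proposed in [CF, Remark 2.34], where convergence is identified as the obstacle. Steering individual arcs is used for a different theorem in [CF, Theorem 2.52]. The alternation is the classical back-and-forth method for countable structures.

Apart from elementary surface topology and the formalism of tagged arcs, the only result we use without proof is the finite case, which [CF] also uses.

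**Finite theorem** ([H, M]; [FST, Proposition 7.10] for tagged arcs). *On a connected oriented compact surface with nonempty boundary and finitely many marked points, at least one on each boundary circle, any two triangulations are related by finitely many flips. The same holds for tagged triangulations.*

## 2. Definitions

We follow [CF, Definitions 2.1, 2.2, 2.5 and 2.11].

**Surfaces.** A *surface* $S$ is compact, connected and oriented, has nonempty boundary, and carries a closed set of marked points with finitely many accumulation points. Finitely many marked points, the *punctures*, are interior. As usual, every boundary circle contains a marked point. The surface is *finite* or *infinite* according to its number of marked points, which is always at most countable. A *disc* has no punctures.

An *arc* is an isotopy class of simple curves joining marked points, otherwise disjoint from the marked points and from $\partial S$, and not cutting off an unpunctured monogon or digon. Two arcs are *compatible* if they have representatives with disjoint interiors; otherwise they *cross*. A *triangulation* is a maximal set of pairwise compatible arcs. A *flip* replaces the diagonal of a quadrilateral in a triangulation by the other diagonal.

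Cutting $S$ along a finite compatible set $F$ gives finitely many surfaces, called *pieces*. The arcs outside $F$ that are compatible with $F$ are exactly the arcs of the pieces. A triangulation containing $F$ therefore amounts to a triangulation of each piece.

**Tails.** On each side from which an accumulation point $p$ is approached, the nearby marked points form a sequence $p_1,p_2,\ldots\to p$ of consecutive isolated marked points. We call this sequence a *tail*, and freely discard its initial terms. There are finitely many tails, and together they contain all but finitely many marked points. For large $n$, let $c_n$ be the arc from $p_n$ to $p$ that runs parallel to the boundary and cuts off $p_{n+1},p_{n+2},\ldots$.

**Limits.** Arcs $\gamma_i$ *converge* to an arc $\gamma$ if their endpoints converge to those of $\gamma$ and, for large $i$, sliding the ends of $\gamma_i$ along the short intervening boundary intervals produces $\gamma$. In particular, eventually constant sequences converge. Limits that are boundary segments or accumulation points are also allowed in [CF], but our orbits will not need them. We will use the following fact.

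> **(C)** An arc that is a limit of arcs of a triangulation $T$ belongs to $T$.

Indeed, fix $\delta\in T$. For large $i$, the sliding ends of $\gamma_i$ meet no endpoint of $\delta$ before they arrive, so sliding creates no crossing with $\delta$. Thus the limit is compatible with $T$, and belongs to $T$ by maximality.

**Mutations.** Give each arc of a triangulation its own *label*, and let a flip pass the label to the new diagonal. The successive positions of a label form an *orbit*.

- A *finite mutation* is a finite sequence of flips.
- An *infinite mutation* is an infinite sequence of flips in which each label is flipped only finitely often. Its result is the set of final positions of the labels, *completed* by all arcs that are limits of these. Arcs added by completion receive new labels.
- A *finite sequence of infinite mutations* is a composition of finitely many of these.
- In an *infinite sequence of infinite mutations*, the positions of each label after the successive mutations must converge. This includes labels created along the way. The result is the set of arcs obtained as these limits, again completed.

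For brevity, a *move* is a finite composition of flips and infinite mutations, each of which yields a triangulation and creates only finitely many labels. A move *fixes* $F$ if it never flips an arc of $F$.

## 3. Inserting finitely many arcs

**Lemma 2.** *Every triangulation $T$ has a finite subset that cuts $S$ into discs. In particular, $T$ is countable.*

*Proof.* Induct on the first Betti number $r$ of $S$ minus its punctures. It vanishes exactly for discs, so assume $r>0$. Call an arc *peripheral* if it separates $S$ into two pieces, one of which is a disc. Cutting along a nonseparating arc lowers $r$ by one. Cutting along a separating arc gives pieces with $r_1+r_2=r$. It therefore suffices to find a nonperipheral arc in $T$.

Suppose every $\alpha\in T$ is peripheral. The disc it cuts off is unique since $r>0$, and is bounded by $\alpha$ and an open interval $I_\alpha\subset\partial S$. If $\beta\in T$ has an endpoint in $I_\alpha$, then $\beta$ lies in this disc, so $I_\beta\subsetneq I_\alpha$. Hence no finite family of these intervals on a boundary circle covers its marked points: an endpoint of a maximal interval of the family is missed. By compactness, each boundary circle has a marked point lying in no $I_\alpha$.

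Let $V$ consist of one such point on each boundary circle, together with the punctures. There is a nonseparating arc $\delta$ with endpoints in $V$. If $|V|\ge2$, join two distinct points of $V$; otherwise $S$ has positive genus, and we take a loop around a handle. Each $\alpha\in T$ can be drawn close to $I_\alpha$, and so is compatible with $\delta$. By maximality $\delta\in T$, a contradiction. ∎

**Lemma 3.** *Let $T$ be a triangulation and $p_1,p_2,\ldots\to p$ a tail. For all large $n$, a single finite or infinite mutation turns $T$ into a triangulation containing $c_n$. It flips only arcs with an endpoint in $\{p_i:i>n\}$, and it creates at most two labels.*

*Proof.* By Lemma 2, cut along finitely many arcs of $T$ and work in the disc containing the tail. Flips and limits in this disc are also flips and limits in $S$. Draw the disc round and its arcs as straight chords. Let $\overline T$ consist of the chords of $T$ and the chords joining adjacent marked points, which stand for the sides of the disc. Maximality says:

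> $(*)$ A chord between marked points that crosses no chord of $T$ belongs to $\overline T$.

*Step 1: only finitely many marked points have infinite degree in $T$.* Such a point $x$ is joined to infinitely many points of some tail $(q_i)$. No other point $x'$ can be joined to infinitely many points of the same tail. Otherwise $T$ would contain $xq_i$, $x'q_j$, $xq_k$ with $i<j<k$ arbitrarily large, and the second chord would cross one of the other two. Since there are finitely many tails, the claim follows.

*Step 2: the chords crossing $c_n$.* Take $n$ so large that $p_i$ has finite degree for all $i>n$. Put $v=p_n$ and $c=c_n=vp$. If no chord of $T$ crosses $c$, then $c\in T$ and we are done.

Otherwise, each chord of $T$ crossing $c$ has one endpoint among $p_{n+1},p_{n+2},\ldots$, and these chords meet $c$ in the order of those endpoints. As the degrees are finite, we can list the chords, in order from $v$ to $p$, as a finite or infinite sequence
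$$\alpha_k=a_kb_k\quad(k=1,2,\ldots),\qquad a_k\in\{p_i:i>n\}.$$
The points $a_k$ and $b_k$ move weakly monotonically towards $p$ along opposite sides of the circle. If the sequence is infinite, then $a_k\to p$, and $b_k$ converges to a marked point $b$, possibly equal to $p$.

Let $K$ be the closed convex hull of $c$ and the $\alpha_k$. Its vertices are the marked points $v,p,a_k,b_k$, together with $b$ in the infinite case. The interiors of $c,\alpha_1,\alpha_2,\ldots$ have connected union. Any other chord of $T$ misses this union, so $K$ lies on one side of it. Thus the $\alpha_k$ are the only chords of $T$ meeting the interior of $K$. By $(*)$, all sides of $K$ belong to $\overline T$.

The $\alpha_k$ cut $K$ into polygons with at most four vertices. By $(*)$, none of these is a quadrilateral. So they form a chain of triangles
$$\Delta_0=va_1b_1,\ \Delta_1,\ \Delta_2,\ldots,\qquad \Delta_{k-1}\cap\Delta_k=\alpha_k.$$

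*Step 3: flip $\alpha_1,\alpha_2,\ldots$ in this order.* By induction, when the turn of $\alpha_k$ comes, its adjacent triangles are $va_kb_k$ and $\Delta_k$. It is therefore replaced by the chord from $v$ to the third vertex of $\Delta_k$. Each label is flipped at most once. In the finite case, the last flip produces $vp$. In the infinite case, completion supplies $vp=\lim va_k$ and, if it is not already present, $vb=\lim vb_k$.

In both cases the $\alpha_k$ have been replaced by all the diagonals of $K$ from $v$, including $c$. These form a maximal noncrossing family in $K$, because any other diagonal separates $v$ from some vertex. The sides of $K$ and everything outside $K$ are unchanged, so the result is a triangulation of $S$. By (C), completion adds nothing else. ∎

**Lemma 4.** *Let $G$ be a finite compatible set of arcs, $T$ a triangulation, and $F\subset G\cap T$. Some move fixing $F$ turns $T$ into a triangulation containing $G$.*

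*Proof.* Discard initial terms so that the tails are pairwise disjoint and contain no endpoint of an arc of $G$. Apply Lemma 3 to each tail in turn. This flips no arc of $F$, and none of the arcs $c_n$ obtained for earlier tails.

These arcs cut off all but finitely many points of each tail. What remains is a finite surface $\Sigma$ containing $G$, on which the current triangulation restricts to a triangulation. Extend $G$ to another triangulation of $\Sigma$. Apply the finite theorem to each piece of $\Sigma$ cut along $F$. ∎

## 4. Proof of Theorem 1

By Lemma 2, choose a finite set $F$ with $E\subset F\subset T'$ that cuts $S$ into discs. By Lemma 4, a move fixing $E$ turns $T$ into a triangulation containing $F$.

From now on, $F$ is a growing finite set of *frozen* arcs. It is always contained both in $T'$ and in the current triangulation, and all later moves fix it. It continues to cut $S$ into discs. We use two operations.

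**Freezing a given arc $\gamma\in T'$.** Apply Lemma 4 with $G=F\cup\{\gamma\}$, and add $\gamma$ to $F$.

**Freezing a given label.** Let $\alpha$ be its current position. If $\alpha\in T'$, add $\alpha$ to $F$.

Otherwise, by maximality, $\alpha$ crosses some $\gamma\in T'$. Both arcs are compatible with $F$, so they are crossing chords in one of the discs cut out by $F$. They are therefore the diagonals of a quadrilateral in that disc. Let $Q$ be the set of its sides, omitting boundary segments of $S$. The set $F\cup\{\alpha\}\cup Q$ is compatible, so Lemma 4 inserts it by a move fixing $F\cup\{\alpha\}$. Now flip $\alpha$. Its label passes to $\gamma$, which we add to $F$.

**The schedule.** Enumerate the arcs of $T'$ and the labels of $T$. At stage $j=1,2,\ldots$, freeze

- the $j$th arc of $T'$,
- the $j$th label of $T$, and
- each of the finitely many new labels created before stage $j$.

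Each stage is a move. Every label eventually rests for good on an arc of $T'$, and every arc of $T'$ eventually carries a label for good. No arc of $E$ is flipped. This gives (a) and (b).

It remains to group the steps. Absorb each finite run of flips into the infinite mutation that follows it, if there is one. If infinitely many infinite mutations occur, we obtain an infinite sequence of infinite mutations in which every orbit is eventually constant. Otherwise, the remaining flips form one last finite or infinite mutation, since each label is flipped only finitely often. In either case the final positions are the arcs of $T'$, and by (C) the final completion adds nothing. ∎

As in [CF, proof of Lemma 2.33], we allow a finite sequence of infinite mutations to end with finitely many flips. This is harmless. The last infinite mutation leaves an infinite fan, of which those flips disturb only a finite part. Flipping twice each of infinitely many arcs of that fan outside $E$ makes the last step infinite without changing its result.

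**Example.** Take the disc with marked points $1,2,3,\ldots\to\infty$, and let
$$T=\{(1,j):3\le j<\infty\},\qquad T'=\{(j,\infty):2\le j<\infty\}.$$
Lemma 3 with $v=3$ sends $(1,j)$ to $(3,j+1)$ for $j\ge4$, and creates $(3,\infty)$. One more flip sends $(1,3)$ to $(2,\infty)$. Repeat with $v=5,7,\ldots$. The label starting at $(1,k+2)$ comes to rest at $(2k,\infty)$, and the arcs $(2k+1,\infty)$ carry the new labels.

## 5. Tagged triangulations

For punctured surfaces, [CF] also uses the tagged triangulations of [FST, §7]. Tagged arcs converge when their underlying arcs converge and their tags eventually agree with those of the limit.

**Corollary 5.** *The transitivity statement of Theorem 1, together with (a), holds for tagged triangulations.*

*Proof.* We use the usual dictionary from [FST]. The map $\tau$ tags an ordinary arc plain, except that it sends a loop cutting out a once-punctured monogon to the enclosed radius, notched at the enclosed puncture. It is injective and preserves compatibility.

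In a compatible set of tagged arcs, the ends at a puncture either all have the same tag, or belong to just two arcs, the two versions of one radius. So after switching the tags at each puncture that has only notched ends, the set is the $\tau$-image of a compatible set of ordinary arcs. Also, an ordinary triangulation meets every puncture, by Lemma 2. It follows that the tagged triangulations are exactly the sets $\sigma\tau(U)$, where $U$ is an ordinary triangulation and $\sigma$ switches all tags at some of the punctures.

Each map $\sigma\tau$ carries flips to flips. It also carries the infinite mutations of Lemma 3 to infinite mutations. Indeed, the arcs added there join distinct boundary points and are limits of such arcs, so tags do not affect them. Nothing further is added, because (C) holds for tagged triangulations too: at a puncture met by infinitely many arcs, all tags agree.

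Now write $T=\sigma\tau(U)$ and $T'=\sigma'\tau(U')$. Cut off all tails as in Lemma 4, turning $U$ into $U_1$ and hence $T$ into $\sigma\tau(U_1)$. The tagged triangulations $\sigma\tau(U_1)$ and $\sigma'\tau(U_1)$ differ only inside the finite surface $\Sigma$, so the finite theorem connects them by flips. Finally, apply $\sigma'\tau$ to the sequence from $U_1$ to $U'$ constructed in §4. ∎
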